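# Signed quiver mutation beyond Dynkin type: presentations of affine, Steinberg and toroidal Lie algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Known results.** Grant and Morigi [GM] attach a finitely presented Lie algebra to each signed valued quiver of Dynkin mutation type. They show that mutation induces an isomorphism of these algebras (their Theorem A) which respects root spaces (their Theorem B). Their proof uses presentations for positive definite quasi-Cartan matrices due to Barot–Rivera [BR] and Pérez–Rivera [PR].

For symmetric semidefinite matrices, affine, elliptic and related algebras have been obtained from infinite families of relations [BKL1, BeM], and from finitely many relations for special diagrams [SY]. For reflection groups, the Dynkin presentations of [BaM] were extended to affine types, surfaces and exceptional types in [FT, FST]. I know of no corresponding extension of Theorem A.

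**New results.** Section 2 defines a Lie algebra $\mathfrak g(Q)$ for every signed valued quiver $Q$, by finitely many relations read off from $Q$. In Dynkin type it is the algebra of [GM]. We write $\mathfrak g(A)$ for the derived Kac–Moody algebra of a symmetrizable generalized Cartan matrix $A$.

**Theorem 1.** *Give the following quivers the signs specified in §2.1, §5 and §6.*

*(a) If $Q$ has Dynkin or affine mutation type, twisted types included, with Cartan matrix $A$, then $\mathfrak g(Q)\cong\mathfrak g(A)$.*

*(b) If $Q$ comes from a triangulation of an unpunctured surface $S$ into $N\ge5$ triangles, then $\mathfrak g(Q)$ is the universal central extension of $\mathfrak{sl}_N(\mathbb C[\pi_1S])$.*

*(c) If $Q$ has mutation type $E_r^{(1,1)}$, $r=6,7,8$, then $\mathfrak g(Q)$ is the universal central extension of $\mathfrak g(E_r)\otimes\mathbb C[t_1^{\pm1},t_2^{\pm1}]$.*

*In all three cases the Grant–Morigi formulas define an isomorphism $\varphi_k:\mathfrak g(\mu_kQ)\to\mathfrak g(Q)$ for every $k$. It maps each root space, real or imaginary, onto the space of the mutated root.*

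For skew-symmetric mutation-acyclic quivers, part (a) is sharp.

**Theorem 2.** *Let $Q_0$ be a connected acyclic skew-symmetric quiver with at least three vertices, neither Dynkin nor affine. Give it negative signs and let $A$ be its Cartan matrix. For every $\ell\ge1$ there is a $Q$ in its mutation class for which the natural surjection $\mathfrak g(Q)\to\mathfrak g(A)$ is not injective, even after adding the Serre relations of all quivers within $\ell$ mutations of $Q$. In particular, the $\varphi_k$ are not all isomorphisms.*

The proofs do not use [BR] or [PR].

## 2. The presentation

### 2.1 Signed quivers

A *signed valued quiver* on a set $I$ of size $n$ is a pair $Q=(B,C)$ of integer matrices such that $(d_ib_{ij})$ is skew-symmetric and $(d_ic_{ij})$ is symmetric for some $d_i>0$, with $c_{ii}=2$ and $|c_{ij}|=|b_{ij}|$ for $i\ne j$. If $b_{ij}>0$ there is an arrow $i\to j$, of sign $\operatorname{sgn}c_{ij}$ and weight $w_{ij}=c_{ij}c_{ji}$. In the skew-symmetric case we take $d_i=1$.

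Give $\Lambda=\bigoplus\mathbb Z\alpha_i$ the form $(\alpha_i,\alpha_j)=d_ic_{ij}$. The *norm* of $\lambda$ is $(\lambda,\lambda)$. The words definite, semidefinite and corank refer to this form. Put $\lambda^\vee=2\lambda/(\lambda,\lambda)$ and $\Lambda^\vee=\bigoplus\mathbb Z\alpha_i^\vee$. The reflections $s_i$ in the $\alpha_i$ generate a group $W$ preserving $\Lambda$ and $\Lambda^\vee$. Let $\Phi=\bigcup W\alpha_i$. Its elements are primitive in $\Lambda$, so $\Phi$ is reduced. For $J\subset I$ we write $Q_J,W_J,\Phi_J$ for the data of the full subquiver.

The mutation $\mu_kQ$ is $(B',C')$, where $B'$ is the Fomin–Zelevinsky mutation and $C'$ is the quasi-Cartan matrix of the basis
$$\alpha_i'=s_k\alpha_i\ \text{ if } i\to k,\qquad \alpha_i'=\alpha_i\ \text{ otherwise}$$
(compare [BGZ]). This identifies $\Lambda,\Lambda^\vee,\Phi$ for $Q$ and $\mu_kQ$. In Dynkin type it is the mutation of [GM, §3.1]. Their original matrix rule cannot be used in affine type, since on the acyclic triangle with negative signs it produces the non-pure entry $1+t$.

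Call $Q$ *stable* if all its iterated mutations are signed valued quivers. Stability passes to full subquivers. It is unaffected by *switching*, that is, replacing some $\alpha_i$ by $-\alpha_i$.

An acyclic quiver with negative signs is stable. Indeed, its $c$-vectors mutate by reflections, and their pairings form a quasi-Cartan companion of each exchange matrix [Se, Theorem 1.1 and Corollary 1.4, building on Reading–Speyer]. These companions are our matrices $C$ up to switching. Theorem 1(a) refers to the mutation classes of such quivers.

**Lemma 2.1.** *A chordless cycle in a stable quiver is oriented if and only if the product of the $-c_{ij}$ along it is negative.*

*Proof.* For a triangle containing $i\to k\to j$, this follows from $|c_{ij}-c_{ik}c_{kj}|=|b_{ij}+b_{ik}b_{kj}|$. A longer cycle can be shortened as in [GM]. If necessary, mutate at a source of the cycle to create a path $i\to k\to j$. Then mutate at $k$ and delete $k$. These steps change neither the sign of the product nor whether the cycle is oriented. ∎

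### 2.2 Relations

As in [GM], let $\mathfrak g_4(C)$ have generators $e_{\pm i},h_i$ and the following relations, for $\varepsilon,\eta=\pm1$:

- (R1–R3) $[h_i,h_j]=0$, $\ [e_i,e_{-i}]=h_i$, $\ [h_i,e_{\varepsilon j}]=\varepsilon c_{ij}e_{\varepsilon j}$.
- (R4) $(\operatorname{ad}e_{\varepsilon i})^{1+\max(0,-\varepsilon\eta c_{ij})}e_{\eta j}=0$ for $i\neq j$.

This algebra is $\Lambda$-graded, and each $\operatorname{ad}e_{\pm i}$ is locally nilpotent. The automorphism
$$\tau_i=\exp(\operatorname{ad}e_i)\exp(-\operatorname{ad}e_{-i})\exp(\operatorname{ad}e_i)$$
acts on degrees as $s_i$. A *triple* is an image of some $T_j=(e_j,h_j,e_{-j})$ under the group generated by the $\tau_i$.

Triples $(e_\alpha,h_\alpha,e_{-\alpha})$ and $(e_\beta,h_\beta,e_{-\beta})$ of degrees $\alpha,\beta$ are in *Serre position* if
$$[e_{\varepsilon\alpha},e_{\eta\beta}]=0\quad\text{whenever }\varepsilon\eta(\alpha,\beta)\ge0.$$
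By $\mathfrak{sl}_2$-theory they then satisfy all relations of the form (R4). For $k\notin\{i_1,\dots,i_m\}$, let $R(k;i_1,\dots,i_m)$ be the requirement that $T_k$ and $\tau_{i_1}\cdots\tau_{i_{m-1}}T_{i_m}$ be in Serre position.

An *ear* of an arrow $a\to b$ is a vertex $x$ with $b\to x\to a$. Its weight is $w_x=w_{xb}$. When the arrow is considered as part of a cycle $Z$, we also require that $x$ have no other neighbour on $Z$. A *double ear* is either one ear of weight 2 or two non-adjacent ears of weight 1 of the same arrow.

**Definition.** $\mathfrak g(Q)$ is the quotient of $\mathfrak g_4(C)$ by the following relations.

- **(C)** $R(i_1;i_2,\dots,i_t)$ for each oriented chordless cycle, read from any vertex in either direction.
- **(D)** $R(a;x,b,y)$ for ears $x,y$ of an arrow $a\to b$ of weight 4, if either $x,y$ are distinct and non-adjacent with $w_x=1$, or $x=y$ and $w_x=3$.
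- **(E)** $R(a;X,b,p_1,\dots,p_m)$ for each non-oriented chordless cycle $(a,b,p_1,\dots,p_m)$ and each double ear $X$ of its arrow $a\to b$.
- **(H)** $R(a;x,o,y,b)$ for adjacent ears $x,y$ of an arrow $a\to b$ of weight 4, and each further vertex $o$ adjacent to $x$ and $y$ but not to $a$.

For a cycle with all weights 1, (C) gives the relations (R5) of [GM]. The other three families are modelled on the group relations of [FT]. Section 7 shows that (C) alone does not suffice in affine type.

### 2.3 Tightness

Following the idea of the infinite presentations in [BKL1], call $\lambda\in\Lambda$ *forbidden* if $(\lambda,\lambda)>0$ and $\lambda^\vee\notin\Lambda^\vee$. This notion is invariant under $W$ and under mutation. In the skew-symmetric case it means $(\lambda,\lambda)>2$. A graded Lie algebra is *tight* if it vanishes in all forbidden degrees.

**Lemma 2.2.** *All defining relations of $\mathfrak g(Q)$ other than (R1–R3) have forbidden degree.*

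*Proof.* Up to $W$, the degree is $\lambda=\alpha_k+\gamma$ with $\gamma\in\Phi_{I\setminus k}$ and $(\alpha_k,\gamma)\ge0$. The coefficient of $\alpha_k^\vee$ in $\lambda^\vee$ is $(\alpha_k,\alpha_k)/(\lambda,\lambda)$, which lies strictly between 0 and 1. ∎

Let $Q'=\mu_kQ$. Define $\varphi_k(T_i')=\tau_kT_i$ if $i\to k$ in $Q$, and $\varphi_k(T_i')=T_i$ otherwise. Define $\psi_k$ in the opposite direction using $\tau_k'^{-1}$. The formula in [GM] differs from $\varphi_k$ only by multiplying some pairs $e'_{\pm i}$ by $-1$, which is a graded automorphism.

**Lemma 2.3.** *The map $\varphi_k$ respects a relation of $\mathfrak g(Q')$ supported on $P\subset I$ whenever $\mathfrak g(Q)$ or $\mathfrak g(Q_{P\cup k})$ is tight. The same holds for $\psi_k$, with $Q$ and $Q'$ exchanged. If both maps are well defined, they are inverse graded isomorphisms.*

*Proof.* The image of $T_i'$ is a triple of degree $\alpha_i'$, so (R1–R3) hold. Any other relation on $P$ is sent to an element of forbidden degree in the image of $\mathfrak g(Q_{P\cup k})$. The last assertion holds because both maps match $T_k$ with $T_k'$. ∎

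So the last part of Theorem 1 follows once the algebras in (a)–(c) are known to be tight.

A *simple system* is a basis $\Pi\subset\Phi$ of $\Lambda$ with pairwise non-positive products, whose orbit under its own reflections is $\Phi$. In the mutation-acyclic case, the basis of the initial acyclic quiver is one.

**Lemma 2.4.** *Let $\Pi$ be a simple system with Cartan matrix $A$. There is a graded surjection $\pi:\mathfrak g(Q)\to\mathfrak g(A)$ with $h_i\mapsto\alpha_i^\vee$. It is an isomorphism if $\mathfrak g(Q)$ is generated by triples, pairwise in Serre position, whose degrees form some simple system $\Pi'$.*

*Proof.* The roots of $\mathfrak g(A)$ of positive norm are its real roots, which form $\Phi$. So $\mathfrak g(A)$ is tight. Choose root vectors for the $\pm\alpha_i$ with bracket $\alpha_i^\vee$. By Lemma 2.2 they define $\pi$. The image is stable under the $\tau_i$, so it contains every real root space, and $\pi$ is onto.

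The given triples define a graded surjection $\sigma:\mathfrak g(A')\to\mathfrak g(Q)$, by the Gabber–Kac theorem [K, Theorem 9.11]. The kernel of $\pi\sigma$ is a graded ideal meeting degree 0 trivially, hence is zero [K, §1.5]. So $\pi$ is injective. ∎

## 3. Dynkin and affine types

Theorem 1(a) is contained in the following statement.

**Proposition 3.1.** *If $Q$ is stable and positive semidefinite of corank at most 1, then it has a simple system and $\pi$ is an isomorphism. In particular, $\mathfrak g(Q)$ is tight.*

We use induction on $n$ and may assume that $Q$ is connected. We will choose $k$ so that $Q_{I\setminus k}$ is positive definite. By induction, $\mathfrak g(Q_{I\setminus k})$ is semisimple with root system $\Phi_{I\setminus k}$. Call one of its roots *good* if the corresponding triple, which is unique up to scaling, is in Serre position with $T_k$ in $\mathfrak g(Q)$. Goodness is unchanged by $\gamma\mapsto-\gamma$, so we may switch signs freely in calculations.

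By Lemma 2.4, it suffices to prove the following for each component $K$ of $I\setminus k$:

> $(*)$ $\Phi_K$ has a base consisting of good roots $\gamma$ with $(\gamma,\alpha_k)\le0$.

### 3.1 Two tools

Let $\Psi$ be the set of good roots in $\Phi_K$ orthogonal to $\alpha_k$. It contains $\alpha_i$ for every $i\in K$ not adjacent to $k$. For $\psi\in\Psi$, the triple of $\psi$ commutes with $T_k$, so $s_\psi$ permutes the good roots. Thus $\Psi$ is a root subsystem. Let $\Pi_\Psi$ be a base of it and $W_\Psi$ its Weyl group.

**Lemma 3.2.** *Statement $(*)$ holds in either of these situations.*

1. *$W_K=\langle W_\Psi,s_\gamma\rangle$, where $\gamma$ is good and $(\gamma,\alpha_k)\ne0$.*
2. *$\Phi$ has type $A_{n-1}^{(1)}$ with $n\geq 3$, $K=I\setminus k$, and $W_K=\langle W_\Psi,s_\gamma,s_{\gamma'}\rangle$, where $\gamma,\gamma'$ are good and pair to $\pm1$ with $\alpha_k^\vee$.*

*Proof.* Change the sign of $\gamma$ so that $(\gamma,\alpha_k)<0$. Then move it by $W_\Psi$ so that it pairs non-positively with $\Pi_\Psi$. Do the same, separately, for $\gamma'$. The hypotheses are preserved.

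In case 1, the set $\Pi_\Psi\cup\{\gamma\}$ is linearly independent, has non-positive products, and its reflections generate $W_K$. Hence it is a base of $\Phi_K$.

In case 2, the roots of $A_{n-1}$ orthogonal to a given root span a space of dimension $n-3$. So the roots of $\Phi_K$ orthogonal to $\alpha_k$ span dimension at most $n-3$. Since $W_K$ has rank $n-1$, we get $|\Pi_\Psi|=n-3$, and $\Pi_\Psi\cup\{\gamma,\gamma'\}$ is independent. If $(\gamma,\gamma')>0$, then $\gamma-\gamma'$ is a root orthogonal to $\alpha_k$ and independent of $\Pi_\Psi$, which is impossible. So this set is a base. ∎

Let $u_i$ be $\alpha_i$ rescaled to norm 2, so that $(u_i,u_j)=\pm\sqrt{w_{ij}}$. Consider a chordless path $i,p_1,\dots,p_m,j$ in a positive definite subquiver, and let $w$ be the product of its weights. Then $(u_i,s_{p_1}\cdots s_{p_m}u_j)=\pm\sqrt w$, so
$$w\le3.\tag{1}$$
It follows that the vertices of $K$ with a given root length span a connected subgraph. Otherwise a shortest path between two of its components would change length twice, contradicting (1).

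A *link* between neighbours $i,j\in K$ of $k$ is a chordless cycle $(k,i,p_1,\dots,p_m,j)$ with $m\ge0$.

**Lemma 3.3.** *Suppose $w_{ki}\le3$ for all $i\in K$. Let $H$ be a group with $W_\Psi\subset H\subset W_K$.*

1. *If $i,j$ have an oriented link, $w_{ki}\le w_{kj}$ and $s_i\in H$, then $s_j\in H$.*
2. *Suppose $s_z\in H$ for a neighbour $z\in K$ of $k$ of least weight $w_{kz}$. Suppose also that $s_i\in H\Leftrightarrow s_j\in H$ whenever $i,j$ have a non-oriented link. Then $H=W_K$.*

*Proof.* For any link, the numbers $w,w_{ki},w_{kj}$ lie in $\{1,2,3\}$, and their product is a square by symmetrizability. So they are $1,t,t$ in some order. If $w_{ki}\le w_{kj}$, it follows that $w_{kj}=w\,w_{ki}$, and that $w_{ki}$ equals 1 or $w_{kj}$.

(1) Switch so that the path $k,i,\dots,j$ has negative signs. By Lemma 2.1 the edge $jk$ is positive. Hence
$$(u_k,\ s_is_{p_1}\cdots s_{p_m}u_j)=\sqrt{w_{kj}}-\sqrt{w\,w_{ki}}=0.$$
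By (C), the root $s_is_{p_1}\cdots s_{p_m}\alpha_j$ lies in $\Psi$. Since $H$ contains $s_i$ and all $s_{p_l}$, it contains $s_j$.

(2) Any two neighbours of $k$ in $K$ are joined by a chain of links: take a path in $K$, cut it at the neighbours of $k$, and shorten each piece. The neighbours of weight 1 are exactly those with the same root length as $k$. By the connectedness noted above, any two of them are joined by a chain through neighbours of weight 1. Linked neighbours whose weights both exceed 1 have equal weight. So every neighbour is reached from $z$ by a chain with non-decreasing weights, and part 1 gives $H=W_K$. ∎

### 3.2 Non-oriented cycles

Let $Z$ be a non-oriented chordless cycle. By Lemma 2.1 we can switch its signs to be negative. Semidefiniteness then forces all its weights to be 1, and $\delta=\sum_{z\in Z}\alpha_z$ spans the radical. An arrow of weight 4 also supports a radical vector. So $Z$ is the only non-oriented chordless cycle, and all weights in $Q$ are at most 3.

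Suppose $x\notin Z$ has a neighbour on $Z$. All arrows between $x$ and $Z$ have the same weight, since that weight is determined by the root lengths. As $(\alpha_x,\delta)=0$, there is an even number of them. If the neighbours are just the two ends of an arrow, the resulting triangle is oriented and $x$ is an ear.

**(Z1)** *If $x$ is not an ear, its arrows to $Z$ have weight 1. If $k\in Z$ is adjacent to $x$, then $x$ has an oriented link to each of the two neighbours of $k$ on $Z$. Moreover, $k$ is a source or sink of $Z$.*

Indeed, $x$ has two non-adjacent neighbours on $Z$, so (1) gives the weight. Walking from $k$ in either direction to the next neighbour of $x$ gives a chordless cycle other than $Z$. Both cycles are oriented, and they share the arrow between $x$ and $k$.

**(Z2)** *Ears have weight at most 2, and no two ears are adjacent.*

An ear of weight 3 would give a connected positive definite subquiver on three vertices containing $G_2$, which is impossible. Two adjacent ears of the same arrow would give a second non-oriented cycle. Suppose an ear $x$ of $a\to b$ is adjacent to an ear $y$ of another arrow. Removing these two arrows from $Z$ leaves two arcs, and each forms a chordless cycle with $x$ and $y$. Both cycles are oriented. The one containing $x\to a$ forces $y\to x$, and the one containing $b\to x$ forces $x\to y$, a contradiction.

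**(Z3)** *If $a\to b$ has a double ear $X$, the rest of $Z$ is a directed path from $a$ to $b$.*

Mutate at the vertices of $X$. This reverses $a\to b$, changes $c_{ab}$ from $-1$ to $-1+\sum_{x\in X}w_x=1$, and leaves the rest of $Z$ unchanged. By Lemma 2.1 the new cycle is oriented.

Call $Z$ *thin* if every vertex outside $Z$ adjacent to it is an ear and there is no double ear.

**(Z4)** *If $Q$ is connected and $Z$ is thin, then $\Phi$ has type $A_{n-1}^{(1)}$.*

If $Z\ne Q$, take an ear $x$ of some $a\to b$ and mutate at $x$. This replaces $a\to b$ by $a\to x\to b$, giving a longer non-oriented chordless cycle. By (Z2), the other ears are unaffected, and the neighbours of $x$ outside $Z$ were not adjacent to $Z$. Those neighbours become ears of $a\to x$ or $x\to b$. By (Z3), neither new arrow has a double ear. So the new cycle is thin. Repeating this, we mutate $Q$ to a non-oriented cycle.

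### 3.3 Proof of Proposition 3.1

Semidefiniteness bounds all weights by 4.

**Case 1: all chordless cycles are oriented and all weights are at most 3.** Take any $k$ with $Q_{I\setminus k}$ positive definite. Lemma 3.3 gives $W_K=\langle W_\Psi,s_z\rangle$, and Lemma 3.2(1) applies.

**Case 2: there is a non-oriented chordless cycle $Z$.** We take $k\in Z$. Then $K=I\setminus k$ is connected and positive definite. Let $z,z'$ be the neighbours of $k$ on $Z$. The only non-oriented link is $Z$, between $z$ and $z'$.

Suppose some vertex $x$ as in (Z1) exists. Choose $k$ adjacent to $x$ and put $H=\langle W_\Psi,s_z\rangle$. Lemma 3.3(1) gives $s_x\in H$ and then $s_{z'}\in H$. So $H=W_K$, and Lemma 3.2(1) applies.

Suppose $Z=(a,b,p_1,\dots,p_m)$ has a double ear $X$ on $a\to b$. Choose $k=a$ and $H=\langle W_\Psi,s_b\rangle$. By Lemma 3.3(1), $H$ contains $s_X=\prod_{x\in X}s_x$. By (E), the root
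$$\gamma=s_Xs_bs_{p_1}\cdots s_{p_{m-1}}\alpha_{p_m}=s_X(\delta-\alpha_a)$$
is good. It is orthogonal to $\alpha_a$, because $(u_a,s_Xu_a)=2-\sum_{x\in X} w_x=0$. Thus $\gamma\in\Psi$, so $s_{p_m}\in H$. Again $H=W_K$, and Lemma 3.2(1) applies.

Otherwise $Z$ is thin. Lemma 3.3 gives $W_K=\langle W_\Psi,s_z,s_{z'}\rangle$, and Lemma 3.2(2) applies by (Z4).

**Case 3: there is an arrow $a\to b$ of weight 4.** The radical is spanned by one of $u_a\pm u_b$, so all chordless cycles are oriented. Every other vertex adjacent to $a$ or $b$ is adjacent to both, and hence is an ear. The ears are pairwise non-adjacent.

Take $k=a$. Then $K=I\setminus a$ is connected and positive definite. The star $S$ formed by $b$ and the ears therefore has $\sum w_x\le3$. Switch its signs to be negative. All $\alpha_i$ with $i\in K\setminus S$ lie in $\Psi$. The possibilities for $S$ are as follows.

| Weights of ears $x,y,z$ | Roots in $\Psi$ | Other good roots |
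|---|---|---|
| no ears | none | $\alpha_b$ |
| 2 | $s_x\alpha_b$ | $\alpha_x$ |
| 3 | $s_xs_b\alpha_x$ | $s_x\alpha_b$ |
| 1, 2 | $s_y\alpha_b,\ s_xs_b\alpha_y$ | $\alpha_x$ |
| 1, 1, 1 | $s_xs_b\alpha_y,\ s_xs_b\alpha_z,\ s_ys_b\alpha_z$ | $\alpha_x$ |
| 1 | none | $\alpha_x,\ s_x\alpha_b$ |
| 1, 1 | $s_xs_b\alpha_y$ | $\alpha_x,\ \alpha_y$ |

These roots are good by (R4), (C) and (D). Those in the middle column are orthogonal to $\alpha_b$, hence to $\alpha_a$, because for $x\ne y$
$$(u_b,s_xu_b)=2-w_x,\quad (u_b,s_xs_bu_y)=\sqrt{w_y}\,(1-w_x),\quad (u_b,s_xs_bu_x)=\sqrt{w_x}\,(3-w_x).$$

In each row, the reflections in the listed roots generate $W_S$. In row 4, use that $s_b\alpha_y$ and $s_y\alpha_b$ meet at angle $\pi/4$. In row 5, the four roots form a $D_4$ diagram. The other rows follow by conjugation. So Lemma 3.2(1) settles the first five rows.

In the last two rows, mutation at $x$ produces a non-oriented triangle on $a,x,b$. Its arrow $a\to b$ has at most the single ear $y$, of weight 1. The other neighbours of $x$ become ears of $a\to x$ or $x\to b$. By (Z3) the triangle is thin, so (Z4) and Lemma 3.2(2) apply. ∎

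The algebra of [GM] is a tight quotient of $\mathfrak g_4(C)$, hence a nonzero quotient of $\mathfrak g(Q)$. So the two coincide in Dynkin type.

## 4. A criterion in higher corank

Let $\mathfrak s$ be a simple Lie algebra whose root system $\Delta$ has type $A_r$ with $r\ge4$, or $E_r$. Write $\mathfrak s(R)$ for $\mathfrak{sl}_{r+1}(R)=[\mathfrak{gl}_{r+1}(R),\mathfrak{gl}_{r+1}(R)]$ or $\mathfrak s\otimes R$, respectively.

We use the recognition theorem of Berman and Moody [BeM]. Suppose a Lie algebra $L\supset\mathfrak s$ is a sum of weight spaces with weights in $\Delta\cup\{0\}$, and is generated by its root spaces. Then $L$ agrees, up to central extension, with $\mathfrak s(R)$ for a unital associative algebra $R$, which is commutative in type $E$. In particular $L_\alpha=\{e_\alpha(p):p\in R\}$, with the commutator formulas of $\mathfrak s(R)$ for non-opposite roots. The universal central extension of $\mathfrak s(R)$ has the same root spaces.

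**Proposition 4.1.** *Let $Q$ be stable, skew-symmetric and positive semidefinite. Let $J\subset I$ be such that $Q_J$ is positive definite with $\Phi_J=\Delta$, and each $\alpha_k$ is congruent modulo the radical to some $\bar\alpha_k\in\Delta$. Assume:*

$(\dagger)$ *for distinct $k,m\notin J$, the triple $T_k$ commutes with $\tau T_m$ for some $\tau\in\langle\tau_j:j\in J\rangle$.*

*Then $\mathfrak g(Q)$ is tight and is the universal central extension $U$ of $\mathfrak s(R_0)$. Here $R_0$ is the group algebra of the free group (type $A$) or free abelian group (type $E$) on symbols $t_k$, $k\notin J$.*

*Proof.* Put $L=\mathfrak g(Q)$ and $t_j=1$ for $j\in J$. The assignment $e_{\pm i}\mapsto e_{\pm\bar\alpha_i}(t_i^{\pm1})$ defines a homomorphism $\theta:L\to U$. Indeed, (R1–R3) are clear, and the other relations have degrees of norm greater than 2. In particular $\mathfrak s=\mathfrak g(Q_J)$ embeds in $L$.

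For $\beta\in\Delta$, the system $\Delta\cap\beta^\perp$ is irreducible of rank at least 2. So $W_J$ is transitive on ordered pairs of orthogonal roots, and every root orthogonal to $\beta$ is a sum of two such roots.

Call $\mathfrak s$-module maps $f,f':\mathfrak s\to L$ *compatible* if $[f(e_\alpha),f'(e_\beta)]=0$ for one, and hence every, orthogonal pair $\alpha,\beta$. The bracket then also vanishes for $(\alpha,\beta)>0$. To see this, note that such an $e_\alpha$ is obtained from a root vector orthogonal to $\beta$ by operators $\operatorname{ad}e_\gamma$ with $(\gamma,\beta)=1$, and these kill $f'(e_\beta)$. Consequently $M=[f(\mathfrak s),f'(\mathfrak s)]$ has weights in $\Delta\cup\{0\}$, and is a sum of adjoint and trivial modules.

*Claim: if $f''$ is compatible with both $f$ and $f'$, it is compatible with every module map $\mathfrak s\to M$.*

Take $\alpha\perp\beta$ and write $\alpha=\gamma+\rho$ with roots $\gamma,\rho\perp\beta$. The space $\operatorname{Hom}_{\mathfrak s}(\mathfrak s\otimes\mathfrak s,\mathfrak s)$ is spanned by the bracket in type $E$, and by the traceless parts of the two matrix products in type $A$. So none of its nonzero elements kills both $e_\gamma\otimes e_\rho$ and $e_\rho\otimes e_\gamma$. Hence $M_\alpha$ is spanned by $[f(e_\gamma),f'(e_\rho)]$ and $[f(e_\rho),f'(e_\gamma)]$. Both commute with $f''(e_\beta)$, which proves the claim.

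For $k\notin J$, the algebra $\mathfrak g(Q_{J\cup k})$ is tight by Proposition 3.1. So $e_{\pm k}=f_{\pm k}(e_{\pm\bar\alpha_k})$ for module maps $f_{\pm k}$ that are compatible with themselves, with each other and with the inclusion. By $(\dagger)$, the maps for different $k$ are compatible too.

Extend these maps and the inclusion to a maximal set $\mathcal F$ in which any two maps, equal or not, are compatible. It is a vector space. If $f,f'\in\mathcal F$, the claim shows that any module map $\mathfrak s\to M$ is compatible with all of $\mathcal F$, and then with itself. So it lies in $\mathcal F$.

Put $L'_\alpha=\{f(e_\alpha):f\in\mathcal F\}$. For $\alpha+\beta\ne0$ we have shown that $[L'_\alpha,L'_\beta]\subset L'_{\alpha+\beta}$, where the right side is zero for a non-root. By the Jacobi identity, $[L'_\alpha,L'_{-\alpha}]$ preserves $L'_\beta$ for $\beta\ne\pm\alpha$. It also preserves $L'_{\pm\alpha}$, since $L'_{\gamma+\rho}=[L'_\gamma,L'_\rho]$. Thus $\sum L'_\alpha+\sum[L'_\alpha,L'_{-\alpha}]$ is a subalgebra containing the generators, so it equals $L$. Hence $L$ is tight and the recognition theorem applies.

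Write $e_{\pm k}=e_{\pm\bar\alpha_k}(p_{\pm k})$. The $p_{\pm k}$ generate $R$. By (R2–R3), $[e_k,e_{-k}]$ acts on $\mathfrak s$ as the coroot of $\bar\alpha_k$, which gives $p_kp_{-k}=p_{-k}p_k=1$. So there is a surjection $R_0\to R$, and its composite with the map $R\to R_0$ induced by $\theta$ is the identity. Thus $\theta$ is bijective on root spaces, and so is surjective with central kernel. Since $L$ is perfect and $U$ is centrally closed, $\theta$ is an isomorphism. ∎

## 5. Surfaces: proof of Theorem 1(b)

Let $S$ be a connected compact oriented surface with all marked points on its boundary. Let $G$ be the dual graph of the triangulation. Its vertices are the $N$ triangles and its edges are the arcs, which are the vertices of $Q$. It has no loops, has degrees at most 3, and is a deformation retract of $S$.

Orient its edges arbitrarily. For an edge $k=uv$, put $\bar\alpha_k=\epsilon_u-\epsilon_v\in\mathbb Z^N$, and define the signs by $c_{km}=(\bar\alpha_k,\bar\alpha_m)$. Replacing $\bar\alpha_i$ by $s_k\bar\alpha_i$ for $i\to k$ slides the edges dual to two opposite sides of the quadrilateral along $k$. This is the move dual to the flip, so $Q$ is stable (compare [FLST]). The corank of a subquiver is the first Betti number of the corresponding subgraph.

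A *handle* consists of two parallel edges $a,b$ between $u$ and $v$, together with edges $x=up$ and $y=vp$. As $N\ge5$, it is attached to the rest of $G$ by a single edge $o=pq$. Distinct handles are disjoint, so we can choose a spanning tree $J$ containing $x$ and $y$ for every handle. Then $\Phi_J=A_{N-1}$, and $\pi_1S$ is free on $I\setminus J$.

It remains to check $(\dagger)$ for distinct $k,m\notin J$. If they are disjoint edges, use (R4). If they are the parallel edges of a handle, use (H), since $s_xs_os_y$ moves $\{u,v\}$ to $\{p,q\}$.

In the other cases we find $J'\subset J$ such that $J'\cup\{k,m\}$ has Betti number at most 1, and $W_{J'}$ moves the ends of one edge off those of the other. The required brackets then have degrees of norm 4, so they vanish by Proposition 3.1.

- *The edges $k,m$ both join $u$ and $v$.* The third edges $j=up$ and $l=vq$ lie in $J$, and $p\ne q$ since there is no handle here. Then $s_js_l$ moves $\{u,v\}$ to $\{p,q\}$.
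- *The edges are $k=uv$ and $m=up$, with $v\ne p$.* The third edge $j=uq$ lies in $J$. If $q\notin\{v,p\}$, then $s_j$ moves $\{u,p\}$ to $\{q,p\}$. Otherwise we may assume $q=v$. The tree then leaves $\{u,v\}$ by an edge $l=vq'$. We have $q'\ne p$, because otherwise $m$ would be a handle edge chosen to lie in $J$. Then $s_js_l$ moves $\{u,v\}$ to $\{v,q'\}$, which is disjoint from $\{u,p\}$.

Proposition 4.1 now applies. ∎

An unpunctured surface with $N\le4$ is a disc, an annulus, or a one-holed torus with at most two marked points. Discs and annuli are covered by part (a). We make no claim for the two small tori.

## 6. Elliptic types: proof of Theorem 1(c)

The standard quiver of type $E_r^{(1,1)}$ has $n=r+2$ vertices. It consists of a double arrow $a\to b$ and three paths, each starting at an ear. The paths have $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$ vertices. Make the double arrow positive and the other arrows negative. This signed quiver is semidefinite of corank 2, and $\Lambda$ modulo the radical is the $E_r$ lattice. It is stable by [FLST, Remark 3.12].

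**Lemma 6.1.** *Every proper full subquiver of a quiver in this class has corank at most 1.*

*Proof.* We use the following facts about tilting sheaves $T=\bigoplus T^i$ on the weighted projective line of tubular type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$ [BKL2, BG].

- The summands can be ordered to form an exceptional sequence, and their classes form a basis of $K_0$. So the dual basis $\sigma_i$ under the Euler form has norm 2 for the symmetrized form.
- The squid tilting sheaf has the standard quiver as its cluster quiver. Its $\sigma_i$ have Gram matrix $C$ up to switching.
- Each $T^k$ can be exchanged for a summand of class $-[T^k]+\sum_i\max(0,\varepsilon b_{ik})[T^i]$, for some sign $\varepsilon$. The cluster quiver then changes by $\mu_k$.
- Rank and degree are linear combinations of Euler pairings with radical vectors.

Under an exchange, $\sigma_k'=-\sigma_k$ and $\sigma_i'=\sigma_i+\max(0,\varepsilon b_{ik})\sigma_k$. When this coefficient is nonzero, equality of norms forces $\sigma_i'=s_{\sigma_k}\sigma_i$. For either $\varepsilon$, this is our mutation up to switching and a global reflection. So, up to switching, every $C$ in the class is the Gram matrix of such a basis.

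The $j$-th coordinate in that basis is $\langle T^j,-\rangle$. It does not vanish on the radical, since a nonzero sheaf has nonzero rank or degree. So deleting $j$ lowers the corank. ∎

For the standard quiver, let $J$ be the complement of $b$ and the tip of a longest path. These two vertices are not adjacent, so Proposition 4.1 gives the asserted algebra. It remains to show that all $\varphi_k$ and $\psi_k$ in the class are well defined.

By Lemmas 2.3 and 6.1 and Proposition 3.1, we need only consider a relation whose support $P$ satisfies $P\cup\{k\}=I$. Then $|P|\ge r+1\ge7$, so the relation has type (C) or (E).

A chordless cycle of length at least 4 has all weights 1, because a vertex adjacent to one end of a double arrow is adjacent to both. If it is oriented, it is positive definite of type $D$, so it has at most $r$ vertices. The relation therefore has type (E), with $P=Z\cup\{x,y\}$ for a double ear $\{x,y\}$ of an arrow $a\to b$ of $Z$.

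Now $P\setminus a$ is a Dynkin diagram of type $D$. So $|P|=r+1$ and $k\notin P$, and the lattice $D_r$ embeds in $E_r$. Comparing determinants forces $r=8$. Modulo the radical, $\alpha_a$ lies in $D_8$, so $\alpha_k$ must lie outside it. Hence $\alpha_k$ has coordinates $(\pm\frac12,\dots,\pm\frac12)$, while $\alpha_x,\alpha_y$ are $\epsilon_7\pm\epsilon_8$ up to sign. Thus $k$ is adjacent to exactly one of $x,y$, say $x$.

Apply §3.2 to the proper subquivers $P$ and $Z\cup\{x,k\}$. By (Z3), the only source and sink of $Z$ are $a$ and $b$. If $k$ had a neighbour on $Z$, then (Z1) would force it to be an ear, contradicting (Z2). So $k$ is a leaf attached to $x$.

Mutation at $k$ therefore leaves the signed quiver on $P$ unchanged. On the generators indexed by $P$, each of $\varphi_k$ and $\psi_k$ is either the identity or the single automorphism $\tau_k^{\pm1}$. So the relation is respected. This completes the proof of Theorem 1. ∎

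## 7. The obstruction in wild type

Let $Q$ be skew-symmetric, with a simple system $\Pi$ and Cartan matrix $A$. Let $L$ be a quotient of $\mathfrak g_4(C)$ by homogeneous relations of forbidden degree. As in Lemma 2.4, there is a surjection $\pi:L\to\mathfrak g(A)$.

**Proposition 7.1.** *Let $\gamma,\gamma'\in\Pi$ be distinct, and let $M$ be the norm of $\gamma-\gamma'$. If every defining relation of $L$ other than (R1–R3) has degree of norm greater than $M$, then $\pi$ is not injective.*

*Proof.* Embed $\Lambda$ in a nondegenerate even lattice. The algebra $\mathfrak g(A)$ acts on the associated lattice vertex algebra by zero modes, preserving conformal weight [Bo]. Let $V$ be the part of conformal weight $M/2$ with degrees in $\Lambda$. Then $V_\lambda$ is the Fock space at level $(M-(\lambda,\lambda))/2$. It is finite-dimensional, and is nonzero exactly when $(\lambda,\lambda)\le M$. In particular $V$ is integrable. Let $d$ be the common dimension of the $V_\alpha$ for $\alpha\in\Phi$.

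Let $\mathcal D(L)$ be the space of degree-zero derivations $L\to V$ that kill all $h_i$. For arbitrary $v_i\in V_0$, the assignment $D(e_{\pm i})=e_{\pm i}v_i$ respects (R1–R3). It respects the other relations because $V$ vanishes in their degrees. As $e_i:V_0\to V_{\alpha_i}$ is onto, $\dim\mathcal D(L)\ge nd$.

Now let $D\in\mathcal D(\mathfrak g(A))$. For $\beta\in\Pi$ we have $e_\beta D(e_{-\beta})=e_{-\beta}D(e_\beta)$, and $e_\beta$ is injective on $V_{-\beta}$. So $D(e_\beta)$ determines $D(e_{-\beta})$, and $\mathcal D(\mathfrak g(A))$ embeds in $\bigoplus_{\beta\in\Pi}V_\beta$.

If $D(e_{\gamma'})=0$, the relation $[e_\gamma,e_{-\gamma'}]=0$ forces $e_{-\gamma'}D(e_\gamma)=0$. But $(\gamma,\gamma')\le0$, so $e_{-\gamma'}$ maps $V_\gamma$ onto $V_{\gamma-\gamma'}\ne0$. Hence the embedding is not onto, and $\dim\mathcal D(\mathfrak g(A))<nd$. ∎

**Proof of Theorem 2.** Fix $M$ as above. The mutation class of $Q_0$ is infinite [BuR], so it contains a fork [W, Theorem 3.2]. A *fork* is a non-acyclic quiver with all $|b_{ij}|\ge2$ and a vertex $v$ whose deletion leaves an acyclic quiver, such that $i\to v\to j$ implies $b_{ji}>\max(b_{iv},b_{vj})$. Mutation at $k\ne v$ gives a fork with distinguished vertex $k$ [W, Lemma 2.5]. Call such a mutation *allowed*.

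An allowed mutation strictly increases $|b_{ij}|$ when $i\to k\to j$, and decreases no $|b_{ij}|$. This is clear if the triangle $\{i,j,k\}$ is acyclic. Otherwise $v\in\{i,j\}$, so $|b_{ij}|<\max(b_{ik},b_{kj})$, and hence $b_{ik}b_{kj}-|b_{ij}|>|b_{ij}|$.

Any given $|b_{ij}|$ can be increased by allowed mutations. Choose a third vertex $k$, and arrange $k\ne v$ by mutating at $i$ if necessary. If $k$ is a source or sink of the triangle, an allowed mutation at $i$ or $j$ makes it neither. Then mutate at $k$.

So we reach a fork with all $|b_{ij}|>M$. Let $Q$ be obtained from it by $\ell$ further allowed mutations. Every quiver within $\ell$ mutations of $Q$ is obtained from that fork by allowed mutations, so it has all $|b'_{ij}|>M$.

The Serre relations of these quivers have degrees of norm $4+2|b'_{ij}|>M$. All chordless cycles of $Q$ are triangles, so the relations (C) have norms of this form too. There are no relations (D), (E) or (H). Proposition 7.1 shows that $\pi$ is not injective.

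Finally, if all $\varphi_k$ were isomorphisms, the triples of $Q_0$ would generate $\mathfrak g(Q)$ and be in Serre position. Lemma 2.4 would then make $\pi$ injective. ∎

**The cycle relations alone do not suffice in affine type.** Let $Q$ be a double arrow with two non-adjacent ears $x,y$ of weight 1. It has type $A_3^{(1)}$. Let $L$ be defined by (R1–R4) and (C), and take $M=4$ in the proof of Proposition 7.1.

Among (R4) and (C), the only relations of norm 4 are $[e_{\pm x},e_{\pm y}]=0$. By $\mathfrak{sl}_2$-theory in $\mathfrak g(A)\ltimes V$, any one of these four implies the others. Since $V$ is one-dimensional in each degree of norm 4, we get $\dim\mathcal D(L)\ge4d-1$. On the other hand, $\Pi$ contains two disjoint orthogonal pairs, and each imposes an independent condition. So $\dim\mathcal D(\mathfrak g(A))\le4d-2$, and (D) cannot be omitted.
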